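\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MFW}{\operatorname{MFW}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Cables and the Morton--Franks--Williams inequality]{Cables of positive braids and the Morton--Franks--Williams inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the braid index of a knot cannot always be found by applying the Morton--Franks--Williams inequality to its cables. The $(3,10)$-cable of the trefoil has braid index $6$, but none of its braided satellites gives a lower bound better than $5$, even if the HOMFLY-PT polynomial is replaced by Khovanov--Rozansky homology. The proof extends the Ng--Rutherford correspondence between satellites and higher-dimensional representations to approximate representations, and yields an exact formula for the best cabled bound of any positive braid knot.
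\end{abstract}

\maketitle

\section{Introduction}

The braid index $b(L)$ of a link $L$ is the least number of strands in a braid that closes to $L$. The standard lower bound is the Morton--Franks--Williams inequality \cite{Mo,FW}. It says that $\MFW(L)\leq b(L)$, where $\MFW(L)$ is half the $a$-breadth of the unreduced HOMFLY-PT polynomial. This bound can be strengthened by passing to satellites. An $n$-stranded braided satellite of a knot $K$ has braid index at most $n\,b(K)$. So if $\mu_n(K)$ denotes the largest value of $\MFW$ on these satellites, then
\begin{equation}\label{eq:cabled}
b(K)\geq \lceil \mu_n(K)/n\rceil \qquad\text{for every } n\geq 1.
\end{equation}
The same holds for the numbers $\mu_n^H(K)\geq\mu_n(K)$ defined using the triply graded homology of Khovanov and Rozansky \cite{KR} in place of the polynomial.

Cabling is the usual remedy when the original inequality is not sharp. It goes back to Morton and Short \cite{MS}, and Ng \cite{Ng} used it to compute maximal self-linking numbers. Does the remedy always work? That is, does every knot have an $n$ for which \eqref{eq:cabled} is an equality?

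Stoimenow \cite{St} found a knot for which the inequality and its $2$-cabled version both fail to be sharp. He also related such examples to Jones's conjecture that all minimal braids for a knot have the same exponent sum: a counterexample to the conjecture would make \eqref{eq:cabled} strict for every $n$. The conjecture has since been proved \cite{DP,LM}, and to our knowledge the question about cables has remained open. In the uncabled setting, Kawamuro showed that $b-\MFW$ can be arbitrarily large \cite{Kaw1}, and that the homological bound is stronger than the polynomial one but is not always sharp \cite{Kaw2}.

We answer the question in the negative, for the polynomial and for the homology.

\begin{theorem}[cf.\ Corollary~\ref{cor:main}]\label{thm:intro}
Let $K$ be the $(3,10)$-cable of the right-handed trefoil. Then $b(K)=6$, while
\[
\mu_n(K)=\mu_n^H(K)=5n \qquad\text{for all } n\geq 1.
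\]
\end{theorem}

\noindent
The torus knot $T(5,6)$ has the same numbers $\mu_n$ and $\mu_n^H$, so these numbers do not determine the braid index by any formula. Theorem~\ref{thm:intro} is one case of an exact computation for a two-parameter family.

\begin{theorem}[cf.\ Corollary~\ref{cor:main}]\label{thm:introfamily}
For $m\geq 2$ and $p\geq 1$, let $K_{m,p}$ be the $(p,\,p(m^2-1)+1)$-cable of $T(m,m+1)$. Then $b(K_{m,p})=mp$ and
\[
\mu_n(K_{m,p})=\mu^H_n(K_{m,p})=mpn-\left\lceil \frac{(p-1)n}{m}\right\rceil .
\]
\end{theorem}

\noindent
Thus the best bound from all cables can miss the braid index by an arbitrarily large amount. When cabling does succeed, it can require arbitrarily many strands. The case $m=p=2$, $n=1$ is the example of Morton and Short \cite{MS} of a positive braid knot with $\MFW<b$.

The method comes from work of Ng and Rutherford on Legendrian knots \cite{NR}. They showed that a reduced ruling of an $n$-stranded satellite exists exactly when the Chekanov--Eliashberg algebra of the companion has an $n$-dimensional representation of a suitable kind. The pattern enters only through a condition on one matrix, the monodromy $t$ along the companion. Leverson and Rutherford \cite{LR} later used this idea to identify an extreme coefficient of the colored HOMFLY-PT polynomial with a count of representations.

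One coefficient is not enough for our purposes, since the rounding in \eqref{eq:cabled} means that $n$ consecutive coefficients must vanish. We therefore allow the equations defining a representation to fail, and measure the failure by its rank. For a positive braid $\beta$, let $r_n(\beta)$ be the least rank of the error in dimension $n$; see Definition~\ref{def:defect}.

\begin{theorem}[cf.\ Theorem~\ref{thm:formula}]\label{thm:introformula}
If a knot $K$ is the closure of a positive braid $\beta$ on $N$ strands, then
\[
\mu_n(K)=\mu_n^H(K)=Nn-r_n(\beta).
\]
\end{theorem}

For $K_{m,p}$, two conditions on the monodromy compete. The companion $T(m,m+1)$ forces $t-1$ to have rank at most $m$ times the rank of the error, while the cabling pattern forces $t-1$ to have rank at least $(p-1)n$.

\begin{remark}
Our examples are satellite knots. We do not decide whether \eqref{eq:cabled} can be strict for all $n$ when $K$ is hyperbolic or alternating, and we do not treat the analogous question for the Kauffman polynomial and the arc index.
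\end{remark}

The paper is organized as follows. Section~\ref{sec:background} collects what we need about braids, link invariants, and flags. In Section~\ref{sec:approx} we define approximate representations and prove Theorem~\ref{thm:introformula}. Section~\ref{sec:torus} carries out the computation for $K_{m,p}$.

\section{Background}\label{sec:background}

The material in this section is standard. We include short proofs where they help to fix conventions.

\subsection{Braids and satellites}

Let $\sigma_1,\dots,\sigma_{N-1}$ be the usual generators of the braid group $B_N$. We write $e(\beta)$ for the exponent sum of $\beta\in B_N$ and $\widehat\beta$ for its closure. A braid is \emph{positive} if it is a product of the $\sigma_i$ without inverses. Set $c_N=\sigma_1\sigma_2\cdots\sigma_{N-1}$.

Let $\beta^{(n)}\in B_{Nn}$ be the result of replacing each strand of $\beta$ by $n$ parallel strands. Thus $\sigma_i^{(n)}$ is the positive permutation braid that exchanges the $i$-th and $(i+1)$-st blocks of $n$ strands. We regard $B_n$ as the subgroup of $B_{Nn}$ that braids the first block.

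Suppose that $K=\widehat\beta$ is a knot. The \emph{$n$-stranded braided satellites} of $K$ are the closures of the braids $\beta^{(n)}\gamma$ with $\gamma\in B_n$. This set of links depends only on $K$, since a change of framing multiplies $\gamma$ by full twists. The closure of $\beta^{(p)}c_p$ is the $(p,\,p\,e(\beta)+1)$-cable of $K$.

The next lemma underlies the usual resolution trees for positive braids; compare \cite{FW,GP,GM}.

\begin{lemma}\label{lem:square}
Using braid relations and cyclic rotations, any positive word can be changed into one that ends in a square $\sigma_i^2$ or has no repeated letter.
\end{lemma}

\begin{proof}
Among the positive words that can be reached, take one with the least sum of indices, and read it cyclically. Suppose that some letter is repeated. Define a \emph{$j$-gap} to be a stretch between two consecutive occurrences of $\sigma_j$ that contains no $\sigma_{j+1}$. If $\sigma_i$ is the repeated letter of largest index, then $\sigma_{i+1}$ occurs at most once, so there is an $i$-gap.

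Choose a $j$-gap with $j$ minimal. It cannot contain $\sigma_{j-1}$ twice, because it would then contain a $(j-1)$-gap. If it contains $\sigma_{j-1}$ once, then commutations produce the subword $\sigma_j\sigma_{j-1}\sigma_j$, and a braid relation lowers the sum of indices. Hence every letter in the gap commutes with $\sigma_j$, and we obtain $\sigma_j^2$.
\end{proof}

\subsection{The HOMFLY-PT polynomial}

We normalize the polynomial $P(L)\in\Z[a^{\pm1},z^{\pm1}]$ by
\[
aP(L_+)-a^{-1}P(L_-)=zP(L_0),\qquad P(\text{unknot})=\frac{a-a^{-1}}{z},
\]
and let $\MFW(L)$ be half the difference between its largest and smallest $a$-degrees. For a braid $\beta$, put $\langle\beta\rangle=a^{e(\beta)}P(\widehat\beta)$. The skein relation becomes
\begin{equation}\label{eq:skein}
\langle\alpha\sigma_i^2\rangle=z\langle\alpha\sigma_i\rangle+\langle\alpha\rangle .
\end{equation}

\subsection{Khovanov--Rozansky homology}

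Let $R=\Q[x_1,\dots,x_N]$ and $M_i=R\otimes_{R^{s_i}}R$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. The bimodule $M_i\otimes_RM_i$ is a sum of two shifts of $M_i$. The Rouquier complex $T(\sigma_i^{\pm1})$ is a two-term complex whose terms are shifts of $R$ and $M_i$, and $T(\beta)$ is the tensor product of these complexes over the letters of $\beta$.

The Khovanov--Rozansky homology of $\beta$ is obtained by applying Hochschild homology to each term of $T(\beta)$ and then taking homology. The Hochschild degree lies between $0$ and $N$. After an affine change of scale it becomes the \emph{$a$-degree}, with values in $\{-N,-N+2,\dots,N\}$. Let $S(\beta)$ be the set of $a$-degrees in which the homology is nonzero.

\begin{theorem}[\cite{KR,Kh}]\label{thm:KR}
With the standard normalization, the graded Euler characteristic of this homology is $\langle\beta\rangle$. In particular, every $a$-degree of $\langle\beta\rangle$ lies in $S(\beta)$. The translate $S(\beta)-e(\beta)$ depends only on the link $\widehat\beta$.
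\end{theorem}

Set $\MFW^H(\widehat\beta)=\frac12(\max S(\beta)-\min S(\beta))$, so that $\MFW\leq\MFW^H\leq b$. For a knot $K$, we define $\mu_n(K)$ and $\mu_n^H(K)$ as the maxima of $\MFW$ and $\MFW^H$ over the $n$-stranded braided satellites of $K$.

\begin{lemma}\label{lem:triangle}
For all $\alpha,\alpha'\in B_N$ and $j\in\Z$,
\[
S(\alpha\sigma_i^j\alpha')\subset S(\alpha\sigma_i\alpha')\cup S(\alpha\alpha').
\]
\end{lemma}

\begin{proof}
Fix an $a$-degree $d$ that is not in the right-hand side. Consider the bounded complexes $X$ of graded bimodules for which the homology built from $T(\alpha)\otimes X\otimes T(\alpha')$ vanishes in $a$-degree $d$. This class is closed under shifts, cones, and homotopy equivalence, because Hochschild homology in a fixed degree is an additive functor. It contains $R$ and $T(\sigma_i)$, and hence $M_i$. It therefore contains $T(\sigma_i^j)$, whose terms are sums of shifts of $R$ and $M_i$.
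\end{proof}

\subsection{Flags and galleries}

From now on, vector spaces are over $\Z/2$. This choice only serves to remove signs, and is unrelated to the coefficients of the homology.

An \emph{$n$-flag} in a vector space $V$ of dimension $Nn$ is a chain of subspaces
\[
F=(0=F_0\subset F_1\subset\dots\subset F_N=V),\qquad \dim F_i=in.
\]
We write $F\ar{\sigma_i}F'$ if $F_j=F_j'$ for $j\neq i$ and $F_i+F_i'=F_{i+1}$. A \emph{gallery} for a positive word $\beta=\sigma_{i_1}\cdots\sigma_{i_\ell}$ is a sequence
\[
F^0\ar{\sigma_{i_1}}F^1\ar{\sigma_{i_2}}\cdots\ar{\sigma_{i_\ell}}F^\ell .
\]
We write $F\ar{\beta}F'$ if there is such a gallery from $F$ to $F'$.

\begin{lemma}\label{lem:bruhat}
Let $w=s_{i_1}\cdots s_{i_\ell}$ be a reduced word in the symmetric group, and let $\beta=\sigma_{i_1}\cdots\sigma_{i_\ell}$. Then $F\ar{\beta}F'$ if and only if there is a decomposition $V=E_1\oplus\dots\oplus E_N$ with
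\[
F_i=E_1\oplus\dots\oplus E_i\quad\text{and}\quad F_i'=E_{w(1)}\oplus\dots\oplus E_{w(i)}\qquad\text{for all } i.
\]
\end{lemma}

\begin{proof}
Given a decomposition, the flags associated in the same way with the initial subwords of $w$ form a gallery.

For the converse we use induction on $\ell$. Suppose that $F$ and $F'$ are given by a decomposition, that $ws_i$ is reduced, and that $F'\ar{\sigma_i}F''$. Then $F''_i$ is the sum of $F'_{i-1}$ and the graph of a linear map $E_{w(i+1)}\to E_{w(i)}$. Replace $E_{w(i+1)}$ by this graph. This does not change $F$, since $w(i)<w(i+1)$, and it gives the required decomposition for $F$ and $F''$.
\end{proof}

Both sides of each braid relation are reduced words, so the relation $\ar{\beta}$ is unchanged by braid relations. Also, by the Bruhat decomposition, any two $1$-flags satisfy $F\ar{\beta}F'$ for some positive $\beta$.

\section{Approximate Representations of Positive Braids}\label{sec:approx}

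In this section we express the cabled bounds for a positive braid knot as a problem in linear algebra.

\subsection{The defect}

\begin{definition}\label{def:defect}
Let $\beta\in B_N$ be a positive word. An \emph{approximate representation} of $\beta$ of dimension $n$ consists of a vector space $V$ of dimension $Nn$, an element $g\in GL(V)$, and a gallery of $n$-flags for $\beta$ from some flag $F$ to $gF$. Its \emph{error} is $\rank(g-1)$. The \emph{defect} $r_n(\beta)$ is the least error of an approximate representation of dimension $n$.
\end{definition}

The defect is unchanged by braid relations. It is also unchanged by cyclic rotations, since $F\ar{\alpha}F'\ar{\alpha'}gF$ implies $F'\ar{\alpha'}gF\ar{\alpha}gF'$.

\begin{remark}\label{rem:path}
The terminology comes from the following translation. Let $P_\beta(Z_1,\dots,Z_\ell)$ be K\'alm\'an's path matrix \cite{Ka}, evaluated on $n\times n$ matrices. It is the product of one factor for each letter of $\beta$, and the $s$-th factor is the identity apart from a block $\left(\begin{smallmatrix}Z_s&1\\1&0\end{smallmatrix}\right)$ in block rows and columns $i_s$, $i_s+1$. The galleries starting at the standard flag are obtained by applying the partial products to that flag. Hence
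\[
r_n(\beta)=\min\rank\bigl(P_\beta(Z_1,\dots,Z_\ell)\,U-1\bigr),
\]
where the $Z_s$ are arbitrary and $U$ is invertible and block upper triangular. For $n=1$, the exact equation $P_\beta U=1$ is the condition of \cite[Section~4]{NR} for the satellite of the standard Legendrian unknot with pattern $\beta$ to have a reduced ruling.
\end{remark}

\begin{lemma}\label{lem:coxeter}
If $\beta$ is a product of $\ell$ distinct generators, then $r_n(\beta)\geq \ell n$ and $r_1(\beta)=\ell$.
\end{lemma}

\begin{proof}
Consider a gallery from $F$ to $gF$, and suppose that $\sigma_i$ occurs in $\beta$. Each term of the flag changes at most once along the gallery. The letter $\sigma_i$ therefore replaces $F_i$ by $gF_i$, and
\[
F_i+gF_i=F_{i+1}\quad\text{or}\quad F_i+gF_i=gF_{i+1}.
\]
In either case $F_i$ and $F_{i+1}$ have the same image in the cokernel of $g-1$. This holds for $\ell$ values of $i$, so the cokernel has dimension at most $(N-\ell)n$.

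For $n=1$, let $g$ be the permutation matrix of $\beta$ and let $F$ be the standard flag. Then $F\ar{\beta}gF$ by Lemma~\ref{lem:bruhat}. The permutation has $N-\ell$ cycles, so $\rank(g-1)=\ell$.
\end{proof}

\subsection{The defect and the $a$-degree}

The next theorem compares two recursions. One is the resolution of a positive braid by \eqref{eq:skein}, which Gonz\'alez-Meneses and Manch\'on \cite{GM} used to characterize the positive braids with $\MFW=N$. The other is the corresponding reduction for galleries, familiar from Deligne--Lusztig theory \cite{DL}.

\begin{theorem}\label{thm:degree}
Let $\beta\in B_N$ be positive, and put $r=r_1(\beta)$. The smallest and largest $a$-degrees of $\langle\beta\rangle$ are $-N+2r$ and $N$, and $S(\beta)\subset[-N+2r,N]$. In particular,
\[
\MFW(\widehat\beta)=\MFW^H(\widehat\beta)=N-r_1(\beta).
\]
\end{theorem}

\begin{proof}
We prove two statements by induction on the length of $\beta$:
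\begin{itemize}
\item[(i)] $S(\beta)\subset[-N+2r,N]$;
\item[(ii)] the coefficient of $a^N$ in $\langle\beta\rangle$, and $(-1)^{N-r}$ times the coefficient of $a^{-N+2r}$, are nonzero elements of $\Z_{\geq0}[z^{\pm1}]$.
\end{itemize}
These suffice, by Theorem~\ref{thm:KR}. All the quantities involved are invariant under braid relations and cyclic rotations, so Lemma~\ref{lem:square} leaves two cases.

\smallskip
\noindent\emph{Case 1: $\beta$ is a product of $\ell$ distinct generators.} Then $r=\ell$ by Lemma~\ref{lem:coxeter}. The closure of $\beta$ is the unlink with $N-\ell$ components, which is also the closure of the trivial braid in $B_{N-\ell}$. Theorem~\ref{thm:KR} gives $S(\beta)-\ell\subset[-(N-\ell),N-\ell]$, which is (i). Statement (ii) follows from
\[
\langle\beta\rangle=a^\ell\left(\frac{a-a^{-1}}{z}\right)^{N-\ell}.
\]

\smallskip
\noindent\emph{Case 2: $\beta=\alpha\sigma_i^2$.} For a $1$-flag $F$, there are exactly three subspaces strictly between $F_{i-1}$ and $F_{i+1}$. So $F\ar{\sigma_i^2}F'$ holds if and only if $F'=F$ or $F\ar{\sigma_i}F'$. It follows that
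\[
r=\min\bigl(r_1(\alpha\sigma_i),\,r_1(\alpha)\bigr).
\]
Now (i) follows from Lemma~\ref{lem:triangle} and the inductive hypothesis. For (ii), use \eqref{eq:skein}. Both terms contribute positively in degree $N$. A term contributes in degree $-N+2r$ exactly when its defect is $r$, and then it contributes with sign $(-1)^{N-r}$. At least one term has defect $r$, and no cancellation can occur.
\end{proof}

\subsection{Monodromy and satellites}

Suppose that $G\ar{\sigma_i}G'$. Then $G_{i+1}/G_{i-1}$ is the direct sum of $G_i/G_{i-1}$ and $G'_i/G_{i-1}$, so inclusion induces isomorphisms
\begin{equation}\label{eq:transport}
G_i/G_{i-1}\cong G'_{i+1}/G'_i,\qquad G_{i+1}/G_i\cong G'_i/G'_{i-1}.
\end{equation}
The other subquotients of $G$ and $G'$ coincide. If we place the $j$-th subquotient of each flag on the $j$-th strand, these identifications follow the strands through the crossing.

Now consider an approximate representation $G^0,\dots,G^\ell=gG^0$ of a positive word $\beta$ whose closure is a knot. At the end of the braid, $g^{-1}$ identifies the subquotients of $G^\ell$ with those of $G^0$. Starting on the first strand and composing all the identifications once around the knot gives the \emph{monodromy}
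\[
t\in GL(G^0_1).
\]
This is the microlocal monodromy of Shende, Treumann, and Zaslow \cite{STZ}. The following lemma is our version of the correspondence in \cite{NR}. Its essential feature is that the same $g$ appears on both sides, so the error is preserved.

\begin{lemma}[Satellite Lemma]\label{lem:satellite}
Let $\beta\in B_N$ be a positive word that closes to a knot, and let $\gamma\in B_p$ be positive. Let $\dim V=Npn$ and $g\in GL(V)$. The following are equivalent:
\begin{itemize}
\item[(i)] $g$ belongs to an approximate representation of $\beta^{(p)}\gamma$ of dimension $n$;
\item[(ii)] $g$ belongs to an approximate representation of $\beta$ of dimension $pn$ whose monodromy satisfies $tW\ar{\gamma}W$ for some $n$-flag $W$ in $G^0_1$.
\end{itemize}
\end{lemma}

\begin{proof}
An $n$-flag $F$ in $V$ is the same as a $pn$-flag $G$, given by $G_i=F_{pi}$, together with an $n$-flag in each subquotient of $G$. We call the latter the \emph{small flags} of $F$.

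We claim that $F\ar{\sigma_i^{(p)}}F'$ if and only if $G\ar{\sigma_i}G'$ and the small flags correspond under the identifications along the strands. The forward implication is immediate from Lemma~\ref{lem:bruhat}. For the converse, split each small flag of $F$ into $n$-dimensional summands. Lift these summands to $V$, choosing the lifts from $G_{i+1}/G_i$ to lie in $G_i'$. The result is a decomposition as in Lemma~\ref{lem:bruhat}.

Next, $F\ar{\gamma}F'$ if and only if $G=G'$, the small flags in $G_1$ are related by $\gamma$, and all other small flags agree.

Therefore a chain $F\ar{\beta^{(p)}}F'\ar{\gamma}gF$ exists exactly when there is a gallery $G^0,\dots,G^\ell=gG^0$ for $\beta$, with small flags in all subquotients, subject to two conditions. The small flags must be respected by every identification along the knot except the last one, $g^{-1}\colon G^\ell_1\to G^0_1$. At the last one they must be related by $\gamma$.

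Cutting the knot at that point leaves a single arc. So the first condition says that all small flags are obtained by transporting an arbitrary $n$-flag $W$ in $G^0_1$. The small flag in $G^\ell_1$ is then $gtW$, and the second condition reads $gtW\ar{\gamma}gW$. This is equivalent to $tW\ar{\gamma}W$.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $\beta\in B_N$ be a positive braid whose closure is a knot $K$. For every $\gamma\in B_n$,
\begin{equation}\label{eq:window}
S(\beta^{(n)}\gamma)\subset[-Nn+2r_n(\beta),\,Nn].
\end{equation}
Moreover, $\mu_n(K)=\mu_n^H(K)=Nn-r_n(\beta)$.
\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem:triangle} to each negative letter of $\gamma$ reduces \eqref{eq:window} to the case where $\gamma$ is positive. In that case we use the Satellite Lemma with $(n,1)$ in place of $(p,n)$. It gives $r_1(\beta^{(n)}\gamma)\geq r_n(\beta)$, and \eqref{eq:window} follows from Theorem~\ref{thm:degree}. Hence
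\[
\mu_n(K)\leq\mu^H_n(K)\leq Nn-r_n(\beta).
\]

For the reverse inequality, take an approximate representation of $\beta$ of dimension $n$ with error $r_n(\beta)$, and let $t$ be its monodromy. Choose any $1$-flag $W$ in $G^0_1$. There is a positive $\gamma\in B_n$ with $tW\ar{\gamma}W$. The Satellite Lemma gives $r_1(\beta^{(n)}\gamma)\leq r_n(\beta)$. By Theorem~\ref{thm:degree}, the closure of $\beta^{(n)}\gamma$ has $\MFW\geq Nn-r_n(\beta)$.
\end{proof}

\begin{remark}\label{rem:colored}
Up to a power of $a$, the HOMFLY-PT polynomial of $K$ colored by a partition of $n$ is a linear combination of the $\langle\beta^{(n)}\gamma\rangle$, with coefficients that do not involve $a$ \cite{AM}. The interval in \eqref{eq:window} is independent of $\gamma$. So each of these colored polynomials also has $a$-breadth at most $2\mu_n(K)$.
\end{remark}

\section{Cables of Torus Knots}\label{sec:torus}

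\subsection{The defect of $K_{m,p}$}

Fix $m\geq2$ and $p\geq1$. The torus knot $T(m,m+1)$ is the closure of $\tau=(c_m)^{m+1}\in B_m$, which has exponent sum $m^2-1$. Thus $K_{m,p}$ is the closure of the positive braid
\[
\beta_{m,p}=\tau^{(p)}c_p\in B_{mp}.
\]

\begin{theorem}\label{thm:defect}
For all $n\geq1$, we have $r_n(\beta_{m,p})=\lceil (p-1)n/m\rceil$.
\end{theorem}

We postpone the proof to Section~\ref{ssec:proof} and first deduce Theorems~\ref{thm:intro} and~\ref{thm:introfamily}.

\begin{corollary}\label{cor:main}
The knot $K_{m,p}$ has braid index $mp$, and
\[
\mu_n(K_{m,p})=\mu^H_n(K_{m,p})=mpn-\lceil (p-1)n/m\rceil .
\]
In particular:
\begin{itemize}
\item[(i)] The best bound in \eqref{eq:cabled} over all $n$ is $mp-\lfloor (p-1)/m\rfloor$. This is less than the braid index whenever $p>m$.
\item[(ii)] For $K_{m,m}$, inequality \eqref{eq:cabled} is sharp if and only if $n\geq m$.
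\item[(iii)] The $(3,10)$-cable $K_{2,3}$ of the trefoil and the torus knot $K_{5,1}=T(5,6)$ both have $\mu_n=\mu_n^H=5n$ for all $n$. Their braid indices are $6$ and $5$.
\end{itemize}
\end{corollary}

\begin{proof}
The braid $\beta_{m,p}$ shows that $b(K_{m,p})\leq mp$. For the reverse inequality we use two theorems of Schubert \cite{Sch}. The bridge number of $T(m,m+1)$ is $m$, and the bridge number of a $p$-stranded cable of a nontrivial knot is at least $p$ times that of the companion. Since the bridge number is at most the braid index, $b(K_{m,p})=mp$.

The formula for $\mu_n$ and $\mu_n^H$ follows from Theorems~\ref{thm:formula} and~\ref{thm:defect}. It gives $\mu_n/n\leq mp-(p-1)/m$, with equality for $n=m$, and this proves (i). For $p=m$, inequality \eqref{eq:cabled} is sharp exactly when $\lceil n-n/m\rceil<n$, that is, when $n\geq m$. Statement (iii) follows by substitution.
\end{proof}

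\subsection{Approximate representations of $\tau$}\label{ssec:tau}

Let $\dim V=mq$. By Lemma~\ref{lem:bruhat}, two $q$-flags satisfy $G\ar{c_m}G'$ if and only if
\begin{equation}\label{eq:cox}
G_{i+1}=G_1\oplus G'_i\qquad(1\leq i<m).
\end{equation}
The gallery between them is unique, since each term of the flag changes once. Along the strands of $c_m$, the identifications \eqref{eq:transport} compose to the isomorphisms
\begin{equation}\label{eq:coxtransport}
G_1\cong V/G'_{m-1},\qquad G_{i+1}/G_i\cong G'_i/G'_{i-1}\quad(1\leq i<m)
\end{equation}
induced by inclusion.

Consider an approximate representation of $\tau$ of dimension $q$. In this subsection, let $G^j$ denote the flag reached after $j$ copies of $c_m$. Extend this sequence to all $j\in\Z$ by $G^{j+m+1}=gG^j$, and put $A_j=G^j_1$. Repeated use of \eqref{eq:cox} gives
\[
G^j_i=A_j\oplus A_{j+1}\oplus\dots\oplus A_{j+i-1}.
\]
Conversely, this formula defines flags satisfying \eqref{eq:cox} whenever any $m$ consecutive $A_j$ are independent. So an approximate representation of $\tau$ is the same as an element $g\in GL(V)$ together with $q$-dimensional subspaces $(A_j)_{j\in\Z}$ such that
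\begin{equation}\label{eq:config}
V=A_{j+1}\oplus\dots\oplus A_{j+m}\quad\text{and}\quad A_{j+m+1}=gA_j\qquad\text{for all } j.
\end{equation}

To compute the monodromy, let $\pi\colon A_j\to A_{j+m}$ be the projection along $A_{j+1}\oplus\dots\oplus A_{j+m-1}$. Since we work over $\Z/2$, it is characterized by
\begin{equation}\label{eq:pi}
\pi x_j=x_{j+m}\quad\text{whenever}\quad x_j+x_{j+1}+\dots+x_{j+m}=0,\quad x_i\in A_i.
\end{equation}
The maps $\pi$ commute with $g$. Identify the $i$-th subquotient of $G^j$ with $A_{j+i-1}$. Then the first isomorphism in \eqref{eq:coxtransport} is $\pi$, and the others are identity maps. The knot runs $m$ times through $\tau$, and so it passes from $A_0$ to $A_{m(m+1)}=g^mA_0$. Therefore
\begin{equation}\label{eq:t}
t=g^{-m}\pi^{m+1}=(g^{-1}\pi)^m\,\pi\colon A_0\to A_0.
\end{equation}

The next two lemmas bound $t-1$ in terms of the error and show that the bound can be attained.

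\begin{lemma}\label{lem:upper}
Every approximate representation of $\tau$ satisfies
\[
\rank(t-1)\leq m\rank(g-1).
\]
\end{lemma}

\begin{proof}
For $x_0\in A_0$ there are unique $x_i\in A_i$, $1\leq i\leq m$, with $x_0+\dots+x_m=0$. They depend linearly on $x_0$. The conditions $(g-1)x_i=0$ for $1\leq i\leq m$ therefore define a subspace of $A_0$ of codimension at most $m\rank(g-1)$. We show that $t$ is the identity on this subspace.

If $x_1,\dots,x_m$ are fixed by $g$, then so is their sum $x_0$. Extend the sequence periodically by $x_{j+m+1}=x_j$. By \eqref{eq:config}, we have $x_j\in A_j$ for all $j$. Any $m+1$ consecutive terms sum to zero, so \eqref{eq:pi} gives $\pi x_j=x_{j+m}$ for all $j$. Hence $tx_0=g^{-m}x_{m(m+1)}=x_0$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $A$ be a vector space of dimension $q$. Let $X_1,\dots,X_m$ be endomorphisms of $A$ of rank at most $k$ with $X_j^2=0$. Then $\tau$ has an approximate representation of dimension $q$ with error at most $k$ and with monodromy conjugate to
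\[
(1+X_1)(1+X_2)\cdots(1+X_m).
\]
\end{lemma}

\begin{proof}
Let $D=(\Z/2)^k$. Factor $X_j$ through its image and pad with zeros, to write $X_j=d_jw_j$ with
\[
w_j\colon A\to D,\qquad d_j\colon D\to A,\qquad w_jd_j=0.
\]
The last equation holds because $X_j$ vanishes on its own image. Set $w_0=w_{m+1}=0$. For $0\leq i\leq m$ define
\[
u_i=d_1+\dots+d_i,\qquad v_i=w_i+w_{i+1},
\]
so that $u_0=0$. Then $\sum_{i<j}v_i=w_j$, and in particular $\sum_{i=0}^m v_i=0$. For $1\leq j\leq m$ we also have
\begin{equation}\label{eq:vanish}
\sum_{i<j}v_i(u_i+u_j)=\sum_{0\leq i<l\leq j}v_id_l=\sum_{l=1}^jw_ld_l=0.
\end{equation}

Let $V$ be the quotient of $A^{m+1}$ by the diagonal, and let $\iota_0,\dots,\iota_m\colon A\to V$ be the coordinate inclusions. Define
\[
u=\sum_{i=0}^m\iota_iu_i\colon D\to V,\qquad v\colon V\to D,\quad v\iota_i=v_i.
\]
The map $v$ is well defined because $\sum v_i=0$. For the same reason $vu=\sum_iv_i(u_i+u_m)$, which vanishes by \eqref{eq:vanish}. Hence $g=1+uv$ is invertible, and $\rank(g-1)\leq k$. Put $A_i=\iota_iA$ for $0\leq i\leq m$, and extend by $A_{j+m+1}=gA_j$.

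We check \eqref{eq:config} and compute $\pi$ at the same time. For $j=0$, we have $V=A_1\oplus\dots\oplus A_m$ and $\sum_i\iota_ix=0$, so $\pi\iota_0=\iota_m$. Now let $1\leq j\leq m$. A linear relation among $A_j,\dots,A_{j+m}$ has the form
\[
\sum_{i\geq j}\iota_iy_i+g\sum_{i<j}\iota_iy_i=0,\qquad y_0,\dots,y_m\in A.
\]
With $s=\sum_{i<j}v_iy_i$, the left side is $\sum_i\iota_i(y_i+u_is)$. So the relation says that
\[
y_i=y_j+(u_i+u_j)s\qquad\text{for all } i.
\]
Substituting into the definition of $s$ and using \eqref{eq:vanish}, we find $s=w_jy_j$.

In particular, a relation with $y_j=0$ is trivial. Thus $A_{j+1},\dots,A_{j+m}$ are independent. This proves \eqref{eq:config} for $0\leq j\leq m$, and hence for all $j$. Since $A_{j+m}=gA_{j-1}$, formula \eqref{eq:pi} gives
\[
g^{-1}\pi\,\iota_jy_j=\iota_{j-1}y_{j-1}=\iota_{j-1}(y_j+d_jw_jy_j)=\iota_{j-1}(1+X_j)y_j .
\]
By \eqref{eq:t}, we conclude that $t\iota_0=\iota_0(1+X_1)\cdots(1+X_m)$.
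\end{proof}

\subsection{Proof of Theorem~\ref{thm:defect}}\label{ssec:proof}

Put $k=\lceil (p-1)n/m\rceil$. By the Satellite Lemma, $r_n(\beta_{m,p})$ is the least error among the approximate representations of $\tau$ of dimension $pn$ whose monodromy satisfies
\begin{equation}\label{eq:pattern}
tW\ar{c_p}W\qquad\text{for some $n$-flag } W.
\end{equation}

Suppose that \eqref{eq:pattern} holds. Then $t^{-1}$ belongs to an approximate representation of $c_p$ of dimension $n$. Lemmas~\ref{lem:coxeter} and~\ref{lem:upper} give
\[
(p-1)n\leq\rank(t^{-1}-1)=\rank(t-1)\leq m\rank(g-1).
\]
Hence $r_n(\beta_{m,p})\geq k$.

For the reverse inequality, let $A$ have basis $e_{i,s}$ with $1\leq i\leq p$ and $1\leq s\leq n$. List the $(p-1)n$ basis vectors with $i<p$ in the order
\[
e_{1,1},\dots,e_{p-1,1},\ e_{1,2},\dots,e_{p-1,2},\ \dots,\ e_{1,n},\dots,e_{p-1,n},
\]
and color them cyclically with the colors $1,\dots,m$. Let $X_j$ send $e_{i,s}$ to $e_{i+1,s}$ if $e_{i,s}$ has color $j$, and let it kill all other basis vectors. Each color is used at most $k$ times, so $\rank X_j\leq k$. Consecutive vectors in the list have different colors, so $X_j^2=0$. Lemma~\ref{lem:realize} now provides an approximate representation of $\tau$ with error at most $k$ whose monodromy we may identify with
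\[
t=(1+X_1)\cdots(1+X_m).
\]

It remains to verify \eqref{eq:pattern}. The map $t-1$ is the sum of the shift $e_{i,s}\mapsto e_{i+1,s}$ and terms that raise the first index by at least two. So if $E$ is the span of $e_{1,1},\dots,e_{1,n}$, then the subspaces $(t-1)^iE$ for $0\leq i<p$ span $A$. By counting dimensions,
\[
A=E\oplus tE\oplus\dots\oplus t^{p-1}E.
\]
Set $E_i=t^{p-i}E$ for $1\leq i\leq p$, and define $W$ by $tW_i=E_1\oplus\dots\oplus E_i$. Then $W_i=E_2\oplus\dots\oplus E_{i+1}$ for $i<p$, and Lemma~\ref{lem:bruhat} gives $tW\ar{c_p}W$. Hence $r_n(\beta_{m,p})\leq k$. \qed

\begin{thebibliography}{99}

\bibitem{AM} A. K. Aiston and H. R. Morton, Idempotents of Hecke algebras of type $A$, \textit{J. Knot Theory Ramifications} \textbf{7} (1998), 463--487.

\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, \textit{Ann. of Math.} \textbf{103} (1976), 103--161.

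\bibitem{DP} I. A. Dynnikov and M. V. Prasolov, Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions, \textit{Trans. Moscow Math. Soc.} (2013), 97--144.

\bibitem{FW} J. Franks and R. F. Williams, Braids and the Jones polynomial, \textit{Trans. Amer. Math. Soc.} \textbf{303} (1987), 97--108.

\bibitem{GP} M. Geck and G. Pfeiffer, On the irreducible characters of Hecke algebras, \textit{Adv. Math.} \textbf{102} (1993), 79--94.

\bibitem{GM} J. Gonz\'alez-Meneses and P. M. G. Manch\'on, Closures of positive braids and the Morton--Franks--Williams inequality, \textit{Topology Appl.} \textbf{174} (2014), 14--24.

\bibitem{Ka} T. K\'alm\'an, Braid-positive Legendrian links, \textit{Int. Math. Res. Not.} \textbf{2006}, Art. ID 14874.

\bibitem{Kaw1} K. Kawamuro, The algebraic crossing number and the braid index of knots and links, \textit{Algebr. Geom. Topol.} \textbf{6} (2006), 2313--2350.

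\bibitem{Kaw2} K. Kawamuro, Khovanov--Rozansky homology and the braid index of a knot, \textit{Proc. Amer. Math. Soc.} \textbf{137} (2009), 2459--2469.

\bibitem{Kh} M. Khovanov, Triply-graded link homology and Hochschild homology of Soergel bimodules, \textit{Internat. J. Math.} \textbf{18} (2007), 869--885.

\bibitem{KR} M. Khovanov and L. Rozansky, Matrix factorizations and link homology II, \textit{Geom. Topol.} \textbf{12} (2008), 1387--1425.

\bibitem{LM} D. J. LaFountain and W. W. Menasco, Embedded annuli and Jones' conjecture, \textit{Algebr. Geom. Topol.} \textbf{14} (2014), 3589--3601.

\bibitem{LR} C. Leverson and D. Rutherford, Satellite ruling polynomials, DGA representations, and the colored HOMFLY-PT polynomial, \textit{Quantum Topol.} \textbf{11} (2020), 55--118.

\bibitem{Mo} H. R. Morton, Seifert circles and knot polynomials, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{99} (1986), 107--109.

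\bibitem{MS} H. R. Morton and H. B. Short, The $2$-variable polynomial of cable knots, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{101} (1987), 267--278.

\bibitem{Ng} L. Ng, On arc index and maximal Thurston--Bennequin number, \textit{J. Knot Theory Ramifications} \textbf{21} (2012); arXiv:math/0612356.

\bibitem{NR} L. Ng and D. Rutherford, Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra, \textit{Algebr. Geom. Topol.} \textbf{13} (2013), 3047--3097.

\bibitem{Sch} H. Schubert, \"Uber eine numerische Knoteninvariante, \textit{Math. Z.} \textbf{61} (1954), 245--288.

\bibitem{STZ} V. Shende, D. Treumann, and E. Zaslow, Legendrian knots and constructible sheaves, \textit{Invent. Math.} \textbf{207} (2017), 1031--1133.

\bibitem{St} A. Stoimenow, On the crossing number of positive knots and braids and braid index criteria of Jones and Morton--Williams--Franks, \textit{Trans. Amer. Math. Soc.} \textbf{354} (2002), 3927--3954.

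\end{thebibliography}

\end{document}
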